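\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}
\newtheorem{cl}[thm]{COROLLARY}
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{proposition}[thm]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\x}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{\bf On the spacing of energy levels in homogeneous magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E_m$ be the lowest energy at angular momentum $m$ of a particle in a
homogeneous magnetic field and an axially symmetric potential which is
superharmonic away from the axis. Baumgartner and Seiringer showed that
$E_m$ is pseudoconcave. We find the optimal form of their theorem where
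$E_m$ increases: given one spacing, every later spacing is largest for a
uniformly charged line. This is proved for all $m$ beyond an absolute
constant, and for all $m$ if the field is strong or the potential is
constant along the axis. We also prove one explicit inequality, without
any of these restrictions, which strengthens all three pseudoconcavity
inequalities. It lowers the possible growth of $E_m$ from linear to
logarithmic.
\end{abstract}

\section{Introduction}

A spinless charged particle in a magnetic field of strength $B>0$ along
the $z$-axis, and in an axially symmetric potential $V$, has the
Hamiltonian
\begin{equation}
H=H_B+V(r,z),\qquad H_B=-\Delta-BL_z+\frac{B^2}4r^2 .
\end{equation}
Here $(r,\varphi,z)$ are the cylindrical coordinates of $\x=(x_1,x_2,z)$.
For $m\ge0$ let $E_m$ be the bottom of the spectrum in the sector $L_z=m$.
Our subject is the sequence of spacings
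\[
d_m=E_m-E_{m-1},\qquad m\ge1 .
\]
The centrifugal barrier grows with $m$, so $\Omega_m:=d_m+B\ge0$. We assume
that $\Delta V\le0$ for $r>0$. In electrostatic terms, all attractive
charges sit on the axis, as they do in mean field models of atoms and of
linear molecules.

The closest earlier results are the following.
\begin{enumerate}
\item[(i)] If $V$ is monotone in $r$, then $E_m$ is monotone in the same
direction \cite{GS95}. For hydrogen see also \cite{AHS81}.
\item[(ii)] If $\Delta V\le0$ for $r>0$, the sequence is pseudoconcave
\cite{BS00}. This means $E_m\ge\min\{E_{m-1},E_{m+1}\}$ and
\begin{equation}\label{old}
d_{m+1}\le d_m\ \text{ if }d_m\ge0,\qquad
(m+1)d_{m+1}\le m\,d_m\ \text{ if }d_{m+1}\le0 .
\end{equation}
\item[(iii)] For central potentials without a field, there are inequalities
for moments and for angular spacings in various convexity classes, with the
Coulomb potential and the oscillator as the main cases of comparison. See
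\cite{CMS90} and the book \cite{GM97}. The proofs use the radial
differential equation.
\end{enumerate}
We know of no improvement of (ii) in the literature.

Our case of comparison is $V=\lambda\ln r$, the potential of a uniformly
charged line. Denote its levels by $\Lambda_m(\lambda)$ and its spacings by
$D_m(\lambda)$. We shall see that $D_m$ is an increasing bijection of
$[0,\infty)$, so every non-negative spacing is matched by exactly one line.
The precise conditions on $V$, which are those of \cite{BS00}, are stated
in Section~\ref{extern}.

\begin{thm}[The charged line is extremal]\label{main}
There are absolute constants $m_0$ and $\lambda_0>0$ with the following
property. Let $m\ge1$ and $\lambda\ge0$, and assume one of
\[
\text{\rm(a) } m\ge m_0,\qquad
\text{\rm(b) } \lambda<\lambda_0B,\qquad
\text{\rm(c) } V\text{ does not depend on }z .
\]
If $d_m\le D_m(\lambda)$, then
\begin{equation}\label{sharp}
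d_k\le D_k(\lambda)\quad\text{and}\quad
E_k-E_m\le\Lambda_k(\lambda)-\Lambda_m(\lambda)
\qquad\text{for all }k\ge m .
\end{equation}
\end{thm}

The line is itself an admissible potential. In the stated range,
\eqref{sharp} therefore gives the exact maximum of every later spacing for
a given $d_m\ge0$. The next result holds for all $m$, all $B$ and both
signs of the spacings.

\begin{thm}[An explicit inequality]\label{explicit}
For every $m\ge1$,
\begin{equation}\label{cubic}
(m+1)\,d_{m+1}\le(m+c_m)\,d_m,\qquad
c_m=\frac{d_{m+1}^2}{B^2+\Omega_{m+1}^2+2\Omega_m\Omega_{m+1}} .
\end{equation}
\end{thm}

\begin{rem}[Comparison with (ii)]\label{compare}
If $d_{m+1}>0$, then \eqref{cubic} gives $d_m>0$. Since $c_m<1$, it also
gives $d_{m+1}<d_m$, and hence $c_m<1/3$. The concavity in \eqref{old}
corresponds to $c_m=1$. If $d_m<0$, then \eqref{cubic} gives $d_{m+1}<0$,
so $c_m>0$, whereas \eqref{old} corresponds to $c_m=0$. Thus \eqref{cubic}
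implies the three inequalities in (ii), and it is strictly stronger on
both the increasing and the decreasing part of the sequence.
\end{rem}

Both theorems are proved in Section~\ref{extern}, and Section~\ref{phys}
contains applications. The Appendix supplies the estimates that concern
the charged line alone.

\section{Spacing in external potentials}\label{extern}

\noindent{\bf Conditions on $V$}: The potential is real and axially
symmetric, and $\Delta V\le0$ on $\{r>0\}$ as a distribution. In each
sector, $V$ is $H_B$-bounded with relative bound less than $1$.

\medskip
We put $s=r^2$ and $t=\ln s$. A prime always means $d/dt$, and the
subscripts $r$, $z$ denote partial derivatives. Let
$x_\pm=x_1\pm ix_2$ and $\partial_\pm=\partial_1\pm i\partial_2$. Fix
$\zeta\in C_0^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$,
and put $\zeta_n=\zeta(t/n)$. Each $t$-derivative of $\zeta_n$ vanishes
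for $|t|<n$ and is bounded by $C/(1+|t|)$.

We first reduce the problem to potentials with a well behaved ground
state. The addition of a confining term is taken from \cite{BS00}.

\begin{lem}[Regularization]\label{reg}
Fix $m\ge1$. The triple $(E_{m-1},E_m,E_{m+1})$ is a limit of the
corresponding triples of axially symmetric potentials with the following
properties. They are smooth and superharmonic for $r>0$. In the three
sectors, $H$ has the domain of a three-dimensional oscillator. The
normalized ground state in the sector $m$ is $\psi=e^{im\varphi}\chi(r,z)$,
with $\chi$ smooth and positive for $r>0$, and for every $c$
\begin{equation}\label{decay}
e^{c|\x|}\left(|\psi|+|\nabla\psi|+|\nabla^2\psi|
+\frac{|\chi_r-m\chi/r|}{r}+\frac{|\nabla\chi|+\chi/r}{r(1+|t|)}\right)
\in L^2 .
\end{equation}
\end{lem}

We call such potentials \emph{regular}.

\begin{proof}
Let $H_{\rm osc}=-\Delta+B^2r^2/4$. Average the potentials
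$e^{-2\eps}V(e^\sigma\x+(0,0,\xi))$ with a smooth probability density
supported in $|\sigma|,|\xi|\le\eps$. The average $V_\eps$ is smooth and
superharmonic for $r>0$, and it tends to $V$ in $L^2_{\rm loc}$. Since
$\Delta$ and $r^2$ are separately $H_{\rm osc}$-bounded, the relative bound
stays below $1$ for small $\eps$. The sum of $H_{\rm osc}$ and any one of
the averaged potentials is unitarily equivalent to
\[
-e^{2\sigma}\Delta+e^{-2\sigma}B^2r^2/4+e^{-2\eps}V
\ \ge\ e^{-2\eps}(H_{\rm osc}+V).
\]
This gives $\liminf E_k(V_\eps)\ge E_k$, and trial functions in
$C_0^\infty$ give $\limsup E_k(V_\eps)\le E_k$.

Next add the harmonic function $\eps_1(z^2-r^2/2)$. It is bounded below by
$-C\eps_1H_{\rm osc}$, so the levels again converge as $\eps_1\downarrow0$.
For small $\eps_1$, the potential $V_\eps$ has relative bound less than $1$
with respect to the oscillator $H_{\rm osc}+\eps_1(z^2-r^2/2)$. So there
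is a ground state, and $\chi$ is positive and smooth for $r>0$. Moreover
$H\ge C^{-1}|\x|^2-C$ in the sector, and the standard Agmon argument shows
that $e^{c\sqrt{1+|\x|^2}}\psi$ lies in the domain for every $c$. This
covers the first three terms in \eqref{decay}.

For the other two, note that
$\partial_\pm\psi=e^{i(m\pm1)\varphi}(\chi_r\mp m\chi/r)$ belong to $H^1$,
with exponential weights. If $u\in H^1$, then $u/(r(1+|t|))\in L^2$ by the
logarithmic Hardy inequality. If $u$ also has a non-zero angular momentum,
then $u/r\in L^2$.
\end{proof}

The next proof starts from the double commutator argument of \cite{BS00}.
We replace the annihilation operator by one with a free frequency, and we
combine the result with a sum rule bound of Bertlmann--Martin type
(see \cite{GM97}).

\begin{proof}[Proof of Theorem \ref{explicit}]
We may assume that $V$ is regular. Then $\Omega_m,\Omega_{m+1}>0$. Write
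$\Omega=\Omega_{m+1}$ and $\delta=\Omega_m-\Omega$. Let $K=-\Delta+U$ with
$U=B^2r^2/4+V-E_m-mB$, and let $K[\,\cdot\,]$ be its quadratic form. Then
$K\psi=0$. In the sectors $m-1$, $m$, $m+1$ the operator $K$ is bounded
below by $-\Omega_m$, $0$, $\Omega$, respectively.

For $r>0$ we have $K\partial_j\psi=-(\partial_jU)\psi$. With
$\eta=\zeta_n\,\zeta(z/n)$, integration by parts gives
\[
\sum_{j=1}^3K[\eta\,\partial_j\psi]=\frac12\int\eta^2\chi^2\Delta U
-\frac12\int U\,{\rm div}(\chi^2\nabla\eta^2)
+\int|\nabla\eta|^2|\nabla\psi|^2 .
\]
Since $U\psi=\Delta\psi\in L^2$, \eqref{decay} shows that the last two
terms vanish as $n\to\infty$. It also shows that
$\eta\,\partial_j\psi\to\partial_j\psi$ in the form norm. Now
$\Delta U\le B^2$ and $K[\psi_z]\ge0$, so
\begin{equation}\label{double}
K[\partial_+\psi]+K[\partial_-\psi]\le B^2 .
\end{equation}

Put $T=\|\partial_+\psi\|^2=\|\partial_-\psi\|^2$ and $R=\|r\psi\|^2$. We
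have $K(x_\pm\psi)=-2\partial_\pm\psi$ and
$\langle x_\pm\psi|\partial_\pm\psi\rangle=-1\mp m$. The upper sign gives
$2(m+1)=K[x_+\psi]\ge\Omega R$ and $TR\ge(m+1)^2$. Hence
\begin{equation}\label{RT}
R\le2(m+1)/\Omega,\qquad T\ge(m+1)\Omega/2 .
\end{equation}
Apply $K\ge-\Omega_m$ to $(\partial_-+\beta x_-)\psi$, with $\beta$ real,
and use $K[\partial_-\psi]\le B^2-\Omega T$ from \eqref{double}. The result
is
\[
0\le B^2+(\delta-4\beta)T+2(m-1)\beta(\Omega_m-\beta)+\beta^2\Omega_mR .
\]
Set $p=2\Omega-(m-1)\delta$ and $q=2\Omega+(m+1)\delta$. By \eqref{RT},
\begin{equation}\label{beta}
0\le B^2+\tfrac12(m+1)\delta\Omega-2\beta p+2\beta^2q/\Omega
\qquad\text{whenever }4\beta\ge\delta .
\end{equation}
Here $q>0$, since otherwise $\delta<0$, $p>0$, and \eqref{beta} fails for
large $\beta$. We claim that
\begin{equation}\label{poly}
qB^2\ge\Omega P,\qquad\text{where }
P=2\Omega^2-(3m-1)\Omega\delta-2m\delta^2 .
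\end{equation}
This is \eqref{beta} at $\beta=p\Omega/(2q)$, a value which is allowed if
$2p\Omega-q\delta\ge0$. If it is not allowed, then $\delta>0$ and
\[
2P\le4\Omega^2-2m\Omega\delta-(m+1)\delta^2=2p\Omega-q\delta<0,
\]
so that \eqref{poly} is trivial. Finally, with
$M=B^2+\Omega^2+2\Omega_m\Omega$, expansion of both sides shows that
\[
qB^2-\Omega P=(mM+d_{m+1}^2)\,d_m-(m+1)M\,d_{m+1}.\qedhere
\]
\end{proof}

\begin{cl}[At most logarithmic growth]\label{growth}
The limit $\lim md_m=\lim E_m/\ln m$ exists in $[-\infty,\infty)$.
\end{cl}

\begin{proof}
If some $d_m\le0$, then $kd_k$ is non-increasing for $k\ge m$. Otherwise
Remark~\ref{compare} gives $d_m=O(m^{-2/3})$. Then $\sum c_m/m<\infty$,
because $c_m\le d_{m+1}^2/B^2$. By \eqref{cubic} the positive sequence
$md_m\prod_{k<m}(1+c_k/k)^{-1}$ is non-increasing, so $md_m$ has a finite
limit. Summation gives the statement on $E_m$.
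\end{proof}

We turn to the charged line. Fix $\lambda>0$, and let
$e^{ik\varphi}\phi_k(r)$, with $\phi_k>0$, be its normalized ground states
in $L^2(\R^2)$. Define
\[
\rho_k=\phi_k^2,\qquad a_k=(\ln\rho_k)',\qquad y_k=k-a_k,\qquad
b_k=a_{k+1}-a_k .
\]
The following lemma is proved in the Appendix.

\begin{lem}[Ground states of the line]\label{ode}
For every $k\ge0$,
\[
0<\tfrac12y_k\le y_k'\le y_k,\qquad
\tfrac12y_k'\le y_k''\le y_k',\qquad
b_k\ge1,\qquad 0\le b_k'\le\tfrac12b_k .
\]
\end{lem}

In particular $\rho_{k+1}/\rho_k$ is strictly increasing. So
$I_k=\int\rho_k\ln r=d\Lambda_k/d\lambda$ is strictly increasing in $k$,
and $D_k$ is strictly increasing in $\lambda$. It is continuous, and
$D_k(0)=0$. Using $\phi_k$ as a trial function in the sector $k-1$, and
then Jensen's inequality, we get $D_k+B\ge(2k-1)e^{-2I_k}$. Since
$I_k\le\Lambda_k/\lambda\to-\infty$ as $\lambda\to\infty$, the function
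$D_k$ maps $[0,\infty)$ onto itself.

From now on $m\ge1$ is fixed. We drop the index $m$ from $\phi$, $\rho$,
$a$, $y$, and we write $b_+=b_m$, $b_-=b_{m-1}$. For $p_\pm\ge0$, not both
zero, put
\[
F_\pm=p_\pm\,\rho_{m\pm1}/\rho,\qquad G=F_++F_--1 .
\]
Then $F_\pm'=\pm b_\pm F_\pm$, and by Lemma \ref{ode}
\begin{equation}\label{convex}
G''=F_+(b_+^2+b_+')+F_-(b_-^2-b_-')>0 .
\end{equation}
Unless stated otherwise, $p_\pm$ are the positive numbers with
$p_++p_-=1$ and $p_+I_{m+1}+p_-I_{m-1}=I_m$. This means that
\begin{equation}\label{orth}
\int s\rho G\,dt=\int t\,s\rho G\,dt=0 .
\end{equation}
On functions of $r$ we have $\Delta=4s^{-1}d^2/dt^2$. So $\Delta\mu=\rho G$
has the solution
\begin{equation}\label{mu}
\mu(t)=\frac14\int_0^\infty u\,(s\rho G)(t\pm u)\,du ,
\end{equation}
where both signs give the same function, by \eqref{orth}. By
\eqref{convex}, $G$ is negative on one bounded interval and positive
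outside its closure. Hence $\mu$ is positive outside that interval and
concave on it, so $\mu>0$ everywhere. Define
\begin{equation}\label{Gamma}
\theta=\frac\mu\rho,\qquad \tau=\frac{\theta'}\theta,\qquad
\Gamma=\frac14+a(1-\tau)-2a'+\frac\tau2-\tau'-\frac94\tau^2 .
\end{equation}
These functions do not involve $V$. The Appendix also contains the proof
of

\begin{proposition}[Positivity]\label{pos}
There are absolute constants $m_0$ and $\lambda_0>0$ such that $\Gamma>0$
on $\R$ whenever $m\ge m_0$ or $\lambda<\lambda_0B$.
\end{proposition}

The function $\Gamma$ enters through a weighted form of Bochner's
identity. For regular $V$ write
\[
\chi=\phi\,e^{-S},\qquad X=S_r,\qquad \av f=\int f\chi^2\,d^3\x,\qquad
e_k=E_k-\Lambda_k(\lambda).
\]
With a weight that depends on $r$, the expectation of $V_{zz}$ need no
longer be non-negative. The main point of the next lemma is that the
$z$-derivatives can still be eliminated.

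\begin{lem}[Weighted inequality]\label{bochner}
Let $V$ be regular, and let $\vartheta=\xi(t)^2$ with a real
$\xi\in C_0^\infty(\R)$. Then
\begin{equation}\label{weighted}
\av{X\,\partial_r\frac{\Delta(\vartheta\rho)}\rho
+\frac8{r^2}\,\mathcal C[\vartheta]\,X^2}\le0,
\end{equation}
where
$\mathcal C[\vartheta]=(\frac14+a-2a')\vartheta+(\frac12-a)\vartheta'
-\vartheta''-5\xi'^2$.
\end{lem}

\begin{proof}
Let $\Phi=-\ln\phi$ and $W=V-\lambda\ln r-e_m$. The equations for $\chi$
and $\phi$ give $W=-\Delta S+2\nabla\Phi\cdot\nabla S+|\nabla S|^2$. For
$r>0$ it follows that
\begin{equation}\label{point}
0\ge\Delta W=-\chi^{-2}{\rm div}(\chi^2\nabla\Delta S)+2|\nabla^2S|^2
+4\Phi_{rr}X_r+\frac{4\Phi_r}{r^2}X+2(\Delta\Phi)_rX .
\end{equation}
Here $\Delta S=X_r+X/r+S_{zz}$ and
$|\nabla^2S|^2=X_r^2+X^2/r^2+2X_z^2+S_{zz}^2$.

We multiply by $\vartheta\chi^2$ and integrate. To justify the integrations
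by parts in $z$, insert a factor $\zeta(z/n)$. After all third derivatives
of $S$ have been removed, the terms with derivatives of this factor are
bounded by $C/n$ times the integral of
$\chi^2(1+|\nabla S|^4+|\nabla^2S|^2)$ over the support of $\vartheta$.
That integral is finite. Indeed, for any cutoff $\eta$ supported in $r>0$,
the identity $\int\partial_j(\eta^4(\partial_j\chi)^3/\chi)=0$ and Young's
inequality give the familiar bound
\[
\int\eta^4\frac{(\partial_j\chi)^4}{\chi^2}\le
C\int\left(\eta^4(\partial_j^2\chi)^2+(\partial_j\eta)^4\chi^2\right),
\]
and \eqref{decay} applies.

Integration by parts in $r$ reads $\av{f_r}=\av{(\kappa+2X)f}$, with
$\kappa=2\Phi_r-1/r$. Put $A_0=\kappa\vartheta_r-\vartheta_{rr}$ and
$Z=(\chi^2)_{zz}/\chi^2=4S_z^2-2S_{zz}$. The divergence term in
\eqref{point} contributes
\[
\av{(A_0+2\vartheta_rX)(X_r+X/r)+\vartheta_rXZ}.
\]
With $A=A_0+4\vartheta\Phi_{rr}$, the terms linear in $X_r$ are
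$\av{AX_r}=\av{(\kappa A-A_r)X+2AX^2}$. The total coefficient of the term
linear in $X$ is then
\[
\kappa A-A_r+\frac{A_0}r+\frac{4\vartheta\Phi_r}{r^2}
+2\vartheta(\Delta\Phi)_r
=\partial_r\left(\Delta\vartheta-4\Phi_r\vartheta_r
+(4\Phi_r^2-2\Delta\Phi)\vartheta\right)
=\partial_r\frac{\Delta(\vartheta\rho)}\rho .
\]
Dropping $4\vartheta X_z^2\ge0$, we obtain
\begin{multline}\label{integrated}
0\ge\av{X\,\partial_r\frac{\Delta(\vartheta\rho)}\rho
+2\Big(A+\frac{\vartheta_r}r+\frac\vartheta{r^2}\Big)X^2}\\
+\av{2\vartheta X_r^2+2\vartheta_rXX_r}
+\av{2\vartheta S_{zz}^2+\vartheta_rXZ}.
\end{multline}

The second bracket is at least $-2\av{\xi_r^2X^2}$. For the third, let
$Y=3S_{zz}-2S_z^2$. Since $\chi^2S_z^2Y=(\chi^2S_z^3)_z$, we have
$\av{\vartheta S_z^2Y}=0$. From $3Z=8S_z^2-2Y$ and $12S_{zz}=8S_z^2+4Y$ we
conclude that $\av{\vartheta Z^2}\le16\av{\vartheta S_{zz}^2}$. So the
third bracket is at least
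\[
\av{\tfrac18\vartheta Z^2+\vartheta_rXZ}\ge-8\av{\xi_r^2X^2}.
\]
The resulting coefficient of $X^2$ is
$2(2\Phi_r\vartheta_r-\vartheta_{rr}+4\Phi_{rr}\vartheta
+\vartheta/r^2-5\xi_r^2)$. It equals $8\,\mathcal C[\vartheta]/r^2$,
because $r\partial_r=2\,d/dt$ and $r\Phi_r=-a$.
\end{proof}

We can now extend the first inequality of (ii) from $\lambda=0$ to
$\lambda>0$.

\begin{thm}[No local minimum relative to the line]\label{nomin}
Let $m\ge1$ and $\lambda>0$. If $\Gamma\ge0$ on $\R$, or if $V$ does not
depend on $z$, then $e_m\ge\min\{e_{m-1},e_{m+1}\}$.
\end{thm}

\begin{proof}
Assume first that $\Gamma\ge0$. We may take $V$ regular. For $k=m\pm1$ let
$f=\phi_k/\phi$, and use $e^{ik\varphi}\zeta_nf\chi$ as a trial function.
The equation for $\chi$ gives
\[
(E_k-E_m)\av{\zeta_n^2f^2}\le\av{|\nabla(\zeta_nf)|^2
+\Big(\frac{k^2-m^2}{r^2}-(k-m)B\Big)\zeta_n^2f^2}.
\]
The equations for $\phi_k$ and $\phi$ give
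\[
\rho^{-1}{\rm div}(\rho\nabla f)
=\Big(\frac{k^2-m^2}{r^2}-(k-m)B-\Lambda_k+\Lambda_m\Big)f .
\]
Inserting this and integrating by parts, we find
\[
(e_k-e_m)\av{\zeta_n^2f^2}\le
\av{f^2|\nabla\zeta_n|^2+\zeta_n^2(f^2)_rX}.
\]
Therefore
\begin{equation}\label{trial}
\sum_\pm(e_{m\pm1}-e_m)\av{\zeta_n^2F_\pm}\le
\av{(F_++F_-)|\nabla\zeta_n|^2}+\av{\zeta_n^2G_rX}.
\end{equation}

To remove the cutoff we use the asymptotics \eqref{asy} below. Since
$\chi X=-(\chi_r-m\chi/r)-y\chi/r$, \eqref{decay} implies that for every
$c$
\begin{equation}\label{finite}
\av{e^{cr}\Big(\frac{X^2}{r^2}+\frac1{r^4(1+|t|)^2}\Big)}<\infty .
\end{equation}
Let $j=\mu'/\rho$. The functions $sF_\pm$, $\theta$, $j$,
$\theta'=j-a\theta$ and $j'=sG/4-aj$ are all $O(e^{Cr})$ on $r>0$. Near
the axis this follows from $\rho_k\sim{\rm const}\cdot s^k$ and
\eqref{mu}. For large $r$ it follows from $b_+=O(r)$, $a\sim-Bs/2$ and
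\eqref{mu}. In particular, the first term on the right of \eqref{trial}
tends to zero, by \eqref{finite}.

Now apply Lemma \ref{bochner} with $\vartheta=\zeta_n^2\theta$. We have
\[
\frac{\Delta(\vartheta\rho)}\rho=\zeta_n^2G
+\frac4s\left(2(\zeta_n^2)'j+(\zeta_n^2)''\theta\right),
\]
and consequently
\[
\partial_r\frac{\Delta(\vartheta\rho)}\rho
=\zeta_n^2G_r+O\Big(\frac{e^{Cr}}{r^3(1+|t|)}\Big),\qquad
\mathcal C[\vartheta]=\zeta_n^2\theta\,\Gamma+O(e^{Cr}).
\]
Both errors vanish for $|t|<n$. By \eqref{finite} and the Schwarz
inequality, their contributions to \eqref{weighted} tend to zero. Thus
$\limsup\av{\zeta_n^2G_rX}\le0$, and \eqref{trial} yields
\begin{equation}\label{end}
\sum_\pm(e_{m\pm1}-e_m)\av{F_\pm}\le0 ,
\end{equation}
which proves the assertion.

If $V$ does not depend on $z$, we work in $L^2(\R^2)$, where no
regularization is needed. The ground state exists and is $C^2$ for $r>0$,
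and \eqref{decay}, \eqref{trial} and \eqref{finite} hold as before, for any
choice of $p_\pm$. We use a Wronskian argument of the kind introduced by
Martin (see \cite{AHS81}, and \cite{WJWC26} for a recent account). The
function $J=\phi\chi'-\chi\phi'$ is integrable in $t$, and
$J'=sW\phi\chi/4$. Since $W$ is concave in $t$, the set $\{W>0\}$ is an
interval. So $J$ falls, rises and falls again, where some of these pieces
may be absent, and it tends to zero at both ends. As $X$ has the sign of
$-J$, there is a $t_1\in[-\infty,\infty]$ with $X\ge0$ for $t<t_1$ and
$X\le0$ for $t>t_1$.

If $t_1$ is finite, choose $p_\pm>0$ such that $G'(t_1)=0$. If
$t_1=\pm\infty$, choose $p_\pm=0$ and $p_\mp=1$. By \eqref{convex} and the
monotonicity of $F_\pm$, we have $G_rX\le0$ everywhere, and \eqref{end}
follows again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $k\ge m$ and $d_k\le D_k(\lambda)$. Take
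$\tilde\lambda>\lambda$, with $\tilde\lambda<\lambda_0B$ in case (b). Then
$d_k<D_k(\tilde\lambda)$, which says that $e_k<e_{k-1}$ for the line
$\tilde\lambda\ln r$. Theorem~\ref{nomin} and Proposition~\ref{pos} give
$e_{k+1}\le e_k$, that is, $d_{k+1}\le D_{k+1}(\tilde\lambda)$. Let
$\tilde\lambda\downarrow\lambda$. Induction on $k$ and summation prove
\eqref{sharp}.
\end{proof}

\begin{rem}[What is left open]
The constants $m_0$ and $\lambda_0$ come from compactness arguments, and we
have no numerical values for them. We do not know whether $m_0=1$ is
possible. By Theorem~\ref{nomin} it would suffice to prove $\Gamma\ge0$ for
the finitely many $m<m_0$ and all $\lambda>0$. For negative spacings we
prove only \eqref{cubic}, and we do not claim that it is optimal.
\end{rem}

\section{Physical applications}\label{phys}

\noindent{\bf Atoms and ions in strong fields}\\
Let $V=-Z/|\x|+n*|\x|^{-1}$, with a bounded, integrable, axially symmetric
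density $n\ge0$. By \cite{BS00}, $E_m$ is non-decreasing with limit $B$.
Each spacing thus defines an effective line charge
$\lambda_m=D_m^{-1}(d_m)$, $m\ge1$. Theorem~\ref{main} says that
$\lambda_m$ is non-increasing for $m\ge m_0$, at every field strength.

The first spacing is at most $B-E_0$, and hence at most the binding energy
for $n=0$. The latter is $O(Z^2\ln^2(B/Z^2))$ for large $B/Z^2$
\cite{AHS81}. By scaling, $D_1(\lambda)/B$ depends only on $\lambda/B$. So
$\lambda_1<\lambda_0B$ once $B/Z^2$ exceeds an absolute constant. In that
case the whole sequence $\lambda_1,\lambda_2,\dots$ is non-increasing,
whatever the density $n$.

\bigskip
\noindent{\bf A charged rod}\\
Restricting attention to finite charges does not improve
Theorem~\ref{main}. The potentials
\[
V_L(\x)=\lambda\ln(2L)-\frac\lambda2\int_{-L}^L\frac{du}{|\x-(0,0,u)|}
\]
tend to $\lambda\ln r$ in $L^2_{\rm loc}$ as $L\to\infty$, and
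$V_L(r,z)\ge V_L(r,0)\ge\lambda\ln r-\lambda r^2/(4L^2)$. Their spacings
therefore converge to the $D_k(\lambda)$.

\bigskip
\noindent{\bf Infinite charges on the axis}\\
Here the levels can be unbounded, and concavity bounds them only linearly
in $m$. The logarithmic order in Corollary~\ref{growth} is the correct one,
since $\Lambda_m(\lambda)=\frac\lambda2\ln m+O(1)$ for $\lambda>0$. For the
upper bound, use the lowest Landau state as a trial function. For the
lower bound, minimize $(m/r-Br/2)^2+\lambda\ln r$.

\section*{Appendix}

The radial equation of the line is equivalent to
\begin{equation}\label{riccati}
y_k^2-2ky_k-2y_k'=s\left(\tfrac14B^2s+\tfrac12\lambda t-\Lambda_k-kB\right).
\end{equation}
The standard asymptotics of its regular and of its decaying solution are
\begin{equation}\label{asy}
\rho_k\sim{\rm const}\cdot s^k,\quad y_k\sim\frac{\lambda s|t|}{4k+4}
\quad(t\to-\infty),\qquad\quad y_k\sim\frac{Bs}2\quad(t\to\infty).
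\end{equation}
By \eqref{riccati}, the derivatives of $y_k$ are $O(s|t|)$ at $-\infty$ and
polynomially bounded in $s$ at $+\infty$.

\begin{proof}[Proof of Lemma \ref{ode}]
We use a sign argument of the type common in level ordering problems
\cite{GM97}. Suppose that $2u'+\alpha u=R$ and that
$u\exp(\frac12\int\alpha)$ tends to zero at both ends. Suppose also that,
for some positive function $f$, the product $fR$ is non-increasing on every
interval where $u<0$. Then $u\ge0$. Indeed, on a maximal interval where
$u<0$, the function $u\exp(\frac12\int\alpha)$ has to fall first and to
rise later. So $R$ would pass from negative to positive values.

We apply this six times. In each case the condition at the ends follows
from \eqref{asy}. In this proof $y=y_k$, $a=a_k$, $w=y'-y/2$,
$v=(y'-y'')/s^2$ and $h=B^2s^2/4+\lambda s/2$. Differentiation of
\eqref{riccati} gives
\begin{align*}
2w'+(2a-1)w&=(k+\tfrac12)y-h, & f&=s^{-1/2},\\
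2w''+(2a-1)w'&=(2w+k+\tfrac12)y'-h', & f&=1/y',\\
2v'+(2a+4)v&=\tfrac12B^2+\tfrac12\lambda/s-2(y'/s)^2, & f&=1 .
\end{align*}
Both $h/\sqrt s$ and $h'/\sqrt s$ are increasing. Where $w<0$, the function
$y/\sqrt s$ decreases, so the first line gives $w\ge0$. Together with
\eqref{asy}, this shows $y>0$ and $y'>0$. Where $w'<0$, both $w$ and
$y'/\sqrt s$ decrease, so the second line gives $w'\ge0$. Where $v<0$, the
function $y'/s$ increases, so the third line gives $y''\le y'$.
Integration from $-\infty$ yields $y'\le y$.

Now let $b=b_k$, $\alpha=a_k+a_{k+1}$, $\Sigma=y_k+y_{k+1}$,
$\Omega=D_{k+1}+B>0$ and $u=b/2-b'$. Subtracting the equations for $k$ and
$k+1$, and differentiating, we get
\begin{align}
2b'+\alpha b&=2k+1-\Omega s, & f&=1,\label{beq}\\
2b''+\alpha b'&=\Sigma'b-\Omega s, & f&=1/s,\notag\\
2u'+\alpha u&=k+\tfrac12+\tfrac12\Omega s-\Sigma'b, & f&=1/s .\notag
\end{align}
The first line gives $b\ge0$. Since $\Sigma'/s$ is positive and
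non-increasing, the second gives $b'\ge0$, and hence $b\ge b(-\infty)=1$.
Finally, $\Sigma'/\sqrt s$ is non-decreasing, and $b/\sqrt s$ increases
where $u<0$. So the third line gives $u\ge0$.
\end{proof}

We record three consequences. First, $b_\pm/y$ and $F_-b_-^2$ are
non-increasing, while $F_+b_+^2$ is increasing. Second,
\begin{equation}\label{ratio}
\Big(\ln\frac{F_+b_+}{F_-b_-}\Big)'\ge\frac32 .
\end{equation}
Third,
\begin{equation}\label{bbound}
b_\pm\le3\max\{1,2y/m\}\qquad\text{if }m>10 .
\end{equation}
To see this, note that \eqref{beq} gives $b_\pm(2a\pm b_\pm)\le2m\pm1$.
This excludes $b_\pm=3$ as long as $y\le m/2$. Beyond that point, use the
monotonicity of $b_\pm/y$.

Next consider a half-line $I$ which extends to $\pm\infty$ and on which
$G>0$. Put $\ell=G'/G$ and $\omega=\ln(s\rho G)$, so that
$\omega'=1+a+\ell$. For $t\in I$, let $\E$ be the average over $u>0$ with
density proportional to $ue^{\omega(t\pm u)}$. Differentiation of
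\eqref{mu} gives
\begin{equation}\label{cumulant}
\tau=\E\,\omega'(t\pm u)-a,\qquad
\tau'=\E\,\omega''(t\pm u)+{\rm Var}\,\omega'(t\pm u)-a' .
\end{equation}

\begin{lem}[Outer regions]\label{outer}
For every $C_1$ there is an $\eta>0$ such that $\Gamma>0$ on $I$, provided
that on $I$ we have $\pm a<0<\pm\ell$, $|\ell|\le\eta|a|$, and
\begin{equation}\label{hyp}
1+\frac y{|a|}\le C_1|\ell|,\qquad G''\le C_1\ell^2G,\qquad
|\ell(t\pm u)|\le C_1e^u|\ell(t)|\quad(u\ge0).
\end{equation}
\end{lem}

\begin{proof}
We treat the upper sign. For the lower one, replace $t+u$ by $t-u$.
Functions without argument are evaluated at $t$, and the implied constants
depend only on $C_1$. For small $\eta$, the quantity $|a|\ge1/(C_1\eta)$ is
large. By Lemma \ref{ode} and \eqref{hyp},
\[
|a'(t+u)|+|a''(t+u)|\le2ye^u=O(|a|\ell e^u),\qquad
\ell'(t+u)=O(\ell^2e^{2u}).
\]
We obtain $\omega'(t+u)\le a(t+u)/2\le a/2$, and
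\begin{align}
\omega'(t+u)&=a+O\big(\ell\,(1+|a|u)e^u\big),\label{om1}\\
\omega'(t+u)&=1+a+\ell+a'u+O\big((|a|\ell u^2+\ell^2u)e^{2u}\big).
\label{om2}
\end{align}
In particular $\omega'(t+u)\ge2a$ for $u\le1/|a|$. The two bounds on
$\omega'$ show that $\E[u^ke^{2u}]=O(|a|^{-k})$ for $k=0,1,2$.

Integration by parts gives $\E[u\,\omega'(t+u)]=-2$. By \eqref{om1},
$a\,\E u=-2+O(\ell/|a|)$. Now \eqref{cumulant}, \eqref{om1} and
\eqref{om2} yield
\[
\tau=1+\ell-\frac{2a'}a+O\Big(\frac{\ell^2}{|a|}\Big)=O(\ell),\qquad
\tau'=O(\ell^2).
\]
In \eqref{Gamma} the terms $\pm2a'$ cancel. What remains is
$\Gamma=|a\ell|+O(\ell^2)$, which is positive for small $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pos}]
By scaling we may take $B=1$. For the existence of $m_0$ it suffices to
prove the following: every sequence of pairs $(m,\lambda)$ with
$m\to\infty$ has a subsequence along which eventually $\Gamma>0$ on $\R$.
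Steps 1 and 2 do this. In them, $\asymp$ means equality up to factors that
are bounded above and below along the sequence.

\smallskip
\emph{Step 1: the center.} Let $t_0$ be the zero of $a$, and put
\[
\sigma=y'(t_0)^{-1/2}\asymp m^{-1/2},\qquad x=(t-t_0)/\sigma,\qquad
\nu=|t-t_0| .
\]
A dot denotes $d/dx$. By Lemma \ref{ode}, $\sigma^2a'\to-1$,
$\sigma a\to-x$ and $\rho/\rho(t_0)\to e^{-x^2/2}$, locally uniformly in
$x$. Since $y'\ge y/2$, we also have, on all of $\R$,
\begin{equation}\label{abound}
|a|\ge(1-e^{-\nu/2})\max\{m,y\}.
\end{equation}
Let $\gamma=F_+b_+^2+F_-b_-(b_--\frac12)$ and $\gamma_0=\gamma(t_0)$. By
\eqref{convex}, Lemma \ref{ode} and \eqref{bbound},
\begin{equation}\label{gam}
\gamma\le G''\le2\gamma,\qquad |\gamma'|/\gamma\le C\max\{1,y/m\}.
\end{equation}
Put $g=G/(\sigma^2\gamma_0)$ and
$\gamma_*=\exp|\int_{t_0}^tC\max\{1,y/m\}|$. Then
\[
|g(x)-g(0)-\dot g(0)x|\le x^2\gamma_*,\qquad
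\frac{s\rho}{(s\rho)(t_0)}\,\gamma_*\le Ce^{-c|x|}
\]
with some $c>0$. The second bound holds for large $m$ because, by
\eqref{abound}, $\ln(s\rho\gamma_*)$ decreases outwards at a rate of at
least $|a|/2\ge c/\sigma$ where $\nu\ge\sigma$.

The conditions \eqref{orth} form a linear system for $g(0)$ and
$\dot g(0)$. Its right side is bounded, and its matrix tends to the
invertible moment matrix of the Gaussian. So $g(0)$ and $\dot g(0)$ are
bounded. Along a subsequence, $g$ then converges locally uniformly to a
function $g_\infty$. It satisfies $1\le\ddot g_\infty\le2$ and is orthogonal
to $1$ and $x$ for the weight $e^{-x^2/2}$. By \eqref{mu} and dominated
convergence, a constant multiple of $\theta$ converges in $C^2_{\rm loc}$
to the function $\Theta$ given by
\[
\frac{d^2}{dx^2}\big(\Theta e^{-x^2/2}\big)=g_\infty e^{-x^2/2},\qquad
\Theta e^{-x^2/2}\to0\quad(x\to\infty).
\]

Let $N=-d^2/dx^2+x\,d/dx$. Expansion in Hermite polynomials gives
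\[
\Theta=(N+1)^{-1}(N+2)^{-1}\ddot g_\infty
=\int_0^1(1-u)\,u^N\ddot g_\infty\,du,\qquad
(N+2)\Theta=\int_0^1u^N\ddot g_\infty\,du .
\]
By Mehler's formula, $(u^Nf)(x)$ is the mean of $f(ux+\sqrt{1-u^2}\,\xi)$
over a standard Gaussian variable $\xi$. Its $x$-derivative is bounded by
$u(1-u^2)^{-1/2}\|f-\frac32\|_\infty$. Therefore
\[
\tfrac12\le\Theta\le1,\qquad(N+2)\Theta\ge1,\qquad
|\dot\Theta|\le\tfrac12\big(1-\tfrac\pi4\big)<\tfrac18 .
\]
We conclude that, locally uniformly in $x$,
\begin{equation}\label{inner}
\sigma^2\Gamma\ \longrightarrow\
\frac{(N+2)\Theta}\Theta-\frac54\Big(\frac{\dot\Theta}\Theta\Big)^2
\ge1-\frac5{64} .
\end{equation}

\emph{Step 2: the half-lines $\pm x\ge L$.} Fix $L_0$ large compared with
the bounds on $g(0)$ and $\dot g(0)$. For $\nu\le1$ we have $b_\pm\asymp1$
and $G''\asymp\gamma_0$, by \eqref{bbound} and \eqref{gam}. Hence
\[
\pm G'\asymp\gamma_0\nu,\qquad G\asymp\gamma_0\nu^2\qquad
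\text{for }\pm x\ge L_0,\ \nu\le1 .
\]
In particular, the zero of $G'=F_+b_+-F_-b_-$ lies in $|x|<L_0$. At $\nu=1$
it follows that $F_+\asymp F_-\asymp\gamma_0\asymp G$.

For $\nu\ge1$, \eqref{ratio} gives $\pm G'\asymp F_\pm b_\pm=\pm F_\pm'$,
and integration gives $G\asymp F_\pm$. The monotonicity of $F_+b_+^2$ and
of $F_-b_-^2$ gives $G''\le CF_\pm b_\pm^2$. On the whole half-line
$\pm x\ge L_0$ we thus have
\[
\pm\ell\asymp\nu^{-1}+b_\pm,\qquad G''\le C\ell^2G .
\]
Together with \eqref{abound} and $0\le b_\pm'\le b_\pm/2$, this proves
\eqref{hyp} there, with a fixed $C_1$. For $|x|\ge L\ge L_0$,
\eqref{bbound} and \eqref{abound} give $|\ell/a|\le C(L^{-2}+m^{-1})$. So
we can fix $L$ such that Lemma \ref{outer} applies on both half-lines for
all large $m$. On $|x|\le L$ we use \eqref{inner}. This proves the
existence of $m_0$.

\smallskip
\emph{Step 3: fixed $m<m_0$ and $\lambda\downarrow0$.} By perturbation
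theory, the $\phi_k$ converge to the lowest Landau states in the form norm
of the oscillator. By the radial equation they also converge in
$C^2_{\rm loc}$. Hence $p_\pm$ converge, and $\mu$ converges in
$C^2_{\rm loc}$. At $\lambda=0$ we have $y=s/2$, $b_\pm=1$ and
\[
\Delta\rho=(4m^2/s+s-4m-2)\rho .
\]
So $\theta$ is constant at $\lambda=0$, and $\Gamma\to\frac14+m+s/2$
locally uniformly. It remains to treat $|t|\ge t_1$, for a large fixed
$t_1$ and all small $\lambda$.

Given $\eps>0$, we can arrange that $F_+\ge2$, $F_-b_-^2\le1$, $y\ge2m$
and $b_+\le\eps y$ at $t=t_1$. By monotonicity these bounds persist for
$t\ge t_1$. There $F_+/2\le G\le F_+$, $b_+/2\le\ell\le2b_+$ and
$G''\le2F_+b_+^2$. So \eqref{hyp} holds with an absolute $C_1$, and
$\ell\le4\eps|a|$. Lemma \ref{outer} applies if $\eps$ is small.

We can also arrange that $y$, $b_\pm-1$, $F_+$ and $1/F_-$ are at most
$\eps$ at $t=-t_1$, and hence for $t\le-t_1$. There
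$\ell=-1+O(\eps)$ and $G''/G\le1+O(\eps)$, so that $\omega'=m+O(\eps)$ and
$\omega''\le O(\eps)$. By \eqref{cumulant}, $\tau=O(\eps)$ and
$\tau'\le O(\eps)$. Thus $\Gamma\ge\frac14+m-O(m\eps)>0$.

Since only finitely many $m$ are involved in this step, we obtain a common
$\lambda_0>0$.
\end{proof}

\begin{thebibliography}{WJWC26}

\bibitem[GS95]{GS95} H. Grosse, J. Stubbe, {\it Splitting of Landau levels
in the presence of external potentials}, Lett. Math. Phys. {\bf 34}, 59--68
(1995)

\bibitem[AHS81]{AHS81} J.E. Avron, I.W. Herbst, B. Simon,
{\it Schr\"odinger operators with magnetic fields III. Atoms in homogeneous
magnetic field}, Commun. Math. Phys. {\bf 79}, 529--572 (1981)

\bibitem[BS00]{BS00} B. Baumgartner, R. Seiringer, {\it On the ordering of
energy levels in homogeneous magnetic fields}, arXiv:math-ph/0011031 (2000)

\bibitem[CMS90]{CMS90} A.K. Common, A. Martin, J. Stubbe, {\it Preservation
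of logarithmic concavity by the Mellin transform and applications to the
Schr\"odinger equation for certain classes of potentials}, Commun. Math.
Phys. {\bf 134}, 509--522 (1990)

\bibitem[GM97]{GM97} H. Grosse, A. Martin, {\it Particle Physics and the
Schr\"odinger Equation}, Cambridge University Press (1997)

\bibitem[WJWC26]{WJWC26} X.-K. Wang, H. Jia, S. Wu, Z.-B. Chen, {\it Beyond
energy bounds: comparing Schr\"odinger eigenstates}, arXiv:2610.39136 (2026)

\end{thebibliography}
\end{document}
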